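# Heart rate and the singularity spectra of cardiac signals: Exact laws and rate-free markers of exercise recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wavelet-leader spectra of cardiac waveforms have been used to classify recovery from exercise, with a best macro-F1 of 0.62. We derive these spectra in closed form for a repeating beat on a bounded background, for any rhythm and at all scales. The formula shows that a rise in heart rate alone can produce the reported leftward shift, and that the order of the beat intervals plays no role. Keeping a fraction of the largest leaders proportional to heart rate gives a spectrum that is exactly independent of the rhythm. We also construct a training-free classifier from the leaders. Under an explicit signal-quality condition, it assigns the correct class to every subject more than 2 bpm from a class boundary. All results are analytical, and no recordings were processed.

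**Keywords:** cardiac dynamics; singularity spectrum; wavelet leaders; multimodal biosignals; heart-rate recovery

> After exercise the heart slows down, and the form of each beat may change as well. A singularity spectrum computed from the waveform responds to both. Here the two effects are separated exactly. The timing of the beats yields the recovery class with a guaranteed error bound. Their form yields features that stay constant when only the rhythm changes.

## I. Introduction

Multifractal analysis of the heart is best known for long sequences of beat intervals [1], but it is also applied directly to waveforms [2,3]. Maluckov *et al.* [2] analysed electrocardiograms (ECG), photoplethysmograms (PPG), seismocardiograms (SCG) and phonocardiograms (PCG) from 28 subjects. They found that the singularity spectrum moves left after running and returns during recovery. They attributed the multifractality partly to nonlinear dynamics. Their classifiers predicted three classes of heart-rate recovery [4] with a best cross-validated macro-F1 of 0.62.

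Those classes are defined by heart rate, and the features depend on heart rate in a way that was not determined. It is therefore open what the features measure, and how much of the classification error is avoidable.

The closest earlier result is due to Oświęcimka *et al.* [5], who showed through simulations and circuit experiments that isolated singularities produce broad spectra. Related theory covers spikes in detrended fluctuation analysis [6], the small-scale spectra of random pulse sums [7], and the leader distribution of random wavelet series [8]. Corrections for mean heart rate exist for indices of interval sequences [9–11]. We know of no exact finite-scale law, or exact rate correction, for the leader spectrum of the waveform. This paper provides both.

Section II defines the spectrum and the model. Section III derives the law, the rate-free features and the classifier. Section IV discusses their scope, and Section V concludes. The Appendix treats decimated leaders with random noise and overlapping beats.

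## II. Model Formulation and Methods

### A. Records and rhythms

A record has beats at $t_0<\dots<t_N$, with intervals $T_n=t_n-t_{n-1}$ and extreme values $T_{\min}$ and $T_{\max}$. Its duration is $\Theta=t_N-t_0$ and its rate is $\nu=N/\Theta$, so $\mathrm{HR}=60\nu$. Let $\varphi(v)$ be the fraction of intervals longer than $v$, and put

$$
\Phi(w)=\nu\int_0^w\varphi(v)\,dv=\frac1\Theta\sum_{n=1}^N\min(T_n,w).\tag{1}
$$

This is the equilibrium distribution of renewal theory [12], although we assume no independence between intervals. Except in Sec. III D, records are closed periodically to avoid edge terms.

### B. Multifractal formalism and singularity spectrum

For a signal $x$ with sampling frequency $f_s$ and a wavelet $\psi$, set $a_j=2^j/f_s$ and

$$
d_j(t)=\frac1{a_j}\int x(u)\,\psi\Big(\frac{u-t}{a_j}\Big)du,\qquad e_j(t)=\max_{1\le i\le j}|d_i(t)|.
$$

We call $e_j$ the envelope. The leader [13], in its shift-invariant form, is

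$$
\ell_j(t)=\sup_{|u-t|\le\rho_j/2}e_j(u),\qquad \rho_j=3a_j .
$$

Write $\langle\cdot\rangle$ for the time average and $P_j(y)$ for the fraction of time during which $\ell_j>y$. A least-squares fit over levels with mean $\bar j$ has weights $c_j=(j-\bar j)/\sum_i(i-\bar j)^2$. With $S_j(q)=\langle\ell_j^q\rangle$, it gives

$$
\zeta(q)=\sum_jc_j\log_2S_j(q),\qquad h(q)=\frac{d\zeta}{dq}=\sum_jc_jm_j(q),\qquad m_j(q)=\frac{\langle\ell_j^q\log_2\ell_j\rangle}{S_j(q)}.\tag{2}
$$

The spectrum is $D=1+qh-\zeta$. Its position is $h_{\max}=h(0)$, and its width $W$ is the range of $h(q)$.

### C. Beat model

Assume there are a length $b\le T_{\min}$, bounded functions $0\le f_1\le f_2\le\cdots$ vanishing outside $[0,b]$, and background levels $\beta_j\ge0$ such that

$$
F_j\le e_j\le\max(F_j,\beta_j),\qquad F_j(t)=\max_nf_j(t-t_n).\tag{3}
$$

We require the peak $A_j=\sup f_j$ to be positive and at least $\beta_j$. The interval $t_n+[0,b]$ is the *core* of beat $n$. A constant sensor delay is absorbed into the time origin.

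Condition (3) says that the dominant deflection repeats, while everything else is arbitrary below $\beta_j$. Suppose, for example, that the signal has the same form in a window around each QRS complex. Then $f_j$ collects the coefficients centred in the core and supported in that window, and $\beta_j$ bounds all other coefficients up to level $j$. Fixed-waveform models of spiky signals are standard; see [14].

For $y<A_j$, the set $K=\{f_j>y\}$ defines four lengths:

- the span $k=\sup K-\inf K\le b$;
- the widened span $w=k+\rho_j$;
- the total hole length $G=\sum_\gamma(\gamma-\rho_j)_+$, summed over the lengths $\gamma$ of the bounded gaps of $\overline K$;
- the covered length $\lambda_j(y)=w-G$.

For $y\ge A_j$, all four are zero. The quantity $\lambda_j(y)$ is the time for which the leader of one isolated beat exceeds $y$. The decreasing rearrangement $g_j$ of that leader satisfies $g_j(v)>y$ exactly when $v<\lambda_j(y)$. None of these objects depends on the rhythm.

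The *floored* spectrum uses $\max(\ell_j,\varepsilon_j)$ in place of $\ell_j$, where $\varepsilon_j>0$ and $\beta_j\le\varepsilon_j\le A_j$. We write $\bar g_j=\max(g_j,\varepsilon_j)$.

### D. Classification framework

As in [2], heart-rate recovery (HRR) is the fall in HR during the first minute after exercise. The class is GOOD above 25 bpm, LOW below 13 bpm, and AVERAGE otherwise. The descriptors used in [2] are the net change of a feature during recovery, $F_{\rm change}$, and its value at a reference time, $F_{\rm half}$.

## III. Results

### A. Dynamics of the singularity spectrum during recovery

**Theorem 1 (covering law).** *Under (3), for every rhythm, every level $j$ and every $y\ge0$,*

$$
P_j(y)\ge\Phi(w)-\nu G,\quad\text{with equality if }y\ge\beta_j.\tag{4}
$$

*If also $2b\le T_{\min}$, the right side equals $\Phi(\lambda_j(y))$, and the floored structure functions are*

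$$
S_j(q)=\frac1\Theta\sum_{n=1}^N\int_0^{T_n}\bar g_j(v)^q\,dv\qquad(q\in\mathbb R).\tag{5}
$$

*Proof.* Up to a null set, $\{\ell_j>y\}$ is the $\rho_j/2$-neighbourhood of $E=\{e_j>y\}$. A gap of length $\gamma$ in $\overline E$ leaves a length $(\gamma-\rho_j)_+$ uncovered. This is the one-dimensional tube formula, familiar from fractal strings [15].

By (3), $E$ contains $\bigcup_n(t_n+K)$, with equality when $y\ge\beta_j$. If $K$ is empty, (4) follows at once. Otherwise the union has $N$ copies of the inner gaps of $K$, together with gaps $T_n-k$ between beats. Its uncovered length is $NG+\sum_n(T_n-w)_+$. Subtracting this from $\Theta$ and dividing by $\Theta$ gives (4).

Now let $2b\le T_{\min}$. If $G=0$, then $\lambda_j=w$. If $G>0$, then $\rho_j<k\le b$, so $w<T_{\min}$ and $\Phi(w)-\nu G=\nu\lambda_j=\Phi(\lambda_j)$.

Finally, draw $v$ with density $\nu\varphi$. Then $\bar g_j(v)$ exceeds $y$ with probability $\Phi(\lambda_j(y))$ for $y\ge\varepsilon_j$, and with probability one for $y<\varepsilon_j$. It therefore has the distribution of the floored leader, which gives (5). ∎

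Call a level *saturated* if $\rho_j\ge T_{\max}$. At such a level $G=0$, and (4) gives $P_j(y)=1$ for all $y<A_j$. Hence $\ell_j=A_j$ almost everywhere.

**Theorem 2 (direction of the shift).**

*(a) Consider two records with the same $f_j$ and the same floors, and mark the faster one with a tilde. Suppose $2b\le\tilde T_{\min}$ and $\tilde T_{\max}\le T_{\min}$. If every level with $c_j>0$ is saturated in the slower record, the floored spectra satisfy*

$$
\tilde h(q)\le h(q)\quad\text{for all real }q.
$$

*The inequality is strict if $\tilde T_{\max}<T_{\max}$ and, for some level with $c_j<0$, $\bar g_j$ is not constant on $(0,T_{\max})$.*

*(b) Suppose instead that every fitted level satisfies $b+\rho_j\le T_{\min}$ and has the same floor $\varepsilon<A_j$. Then $h_{\max}=I\nu$, where $I>0$ does not depend on the rhythm.*

*Proof.* (a) At saturated levels, $\tilde m_j=m_j=\log_2A_j$.

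At any other level, take expectations under the probability density proportional to $\varphi\,\bar g_j^{\,q}$ on $(0,T_{\max})$. Since $\varphi=1$ wherever $\tilde\varphi>0$, the distribution found in Theorem 1 gives

$$
\tilde m_j(q)-m_j(q)=\frac{\operatorname{Cov}(\tilde\varphi,\log_2\bar g_j)}{\mathbb E\,\tilde\varphi}.
$$

Both functions are nonincreasing, so Chebyshev's covariance inequality makes this difference nonnegative. It is positive if neither function is constant. Unsaturated levels have $c_j\le0$, so (2) gives the claim.

(b) Here $w\le T_{\min}$, so (4) gives $P_j(y)=\nu\lambda_j(y)$ for $y\ge\varepsilon$. Thus

$$
m_j(0)=\log_2\varepsilon+\nu I_j,\qquad I_j=\int_\varepsilon^\infty\frac{\lambda_j(y)}{y\ln2}\,dy.
$$

The sequence $I_j$ increases strictly, because $f_j$ is nondecreasing in $j$ and $\rho_j$ is strictly increasing. Its regression slope $I=\sum_jc_jI_j$ is therefore positive. Since $\sum_jc_j=0$, we obtain $h_{\max}=I\nu$. ∎

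For $h_{\max}$, part (a) also holds without a floor if the background is no quieter in the faster record. To state this precisely, let $\mu_j<\infty$ be the mean of $\log_2(\varepsilon_j/\ell_j)$ over the times when $\ell_j\le\varepsilon_j$, and assume $\tilde\mu_j\le\mu_j$. Removing the floor subtracts $[1-P_j(\varepsilon_j)]\mu_j$ from $m_j(0)$. This term vanishes at saturated levels. At other levels it is no larger in the faster record, because

$$
\tilde\Phi(w)\ge\min(1,w/\tilde T_{\max})\ge\min(1,w/T_{\min})\ge\Phi(w).
$$

Thus the leftward shift reported in [2] can occur with no change in the beat. The theorem also makes a testable prediction: a fit restricted to scales within one beat reverses the direction.

*Example.* Fit levels 3–10 at 500 Hz, so that $c_j=(j-6.5)/42$ and $\rho_j=48,96,192,384,768,\dots$ ms. Let all intervals lie strictly between 384 and 768 ms. Take the narrow-core limit $b\to0$ with a common peak $A$, and use a common floor $\varepsilon$ at levels 3–6. Put $\Lambda=\log_2(A/\varepsilon)$.

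The floored leader then equals $A$ for a fraction $\Phi(\rho_j)$ of the time, and $\varepsilon$ otherwise. That fraction is $\nu\rho_j$ for $j\le6$ and one for $j\ge7$. Substitution in (2) gives

$$
h_{\max}=\frac{\Lambda}{42}\,(8-0.0148\,\mathrm{HR}).\tag{6}
$$

### B. Multifractality and nonlinear dynamics

Equation (4) is unchanged when the intervals are permuted. Within the model, a chaotic rhythm and any shuffle of it have identical floored spectra.

Conversely, the leaders determine the interval histogram if their window length $\rho$ may vary. Assume $2b<T_{\min}$ and fix $\beta_j\le y<A_j$. For $\rho\ge b$, the tail fraction is $\Phi(k+\rho)$. Its first linear piece, $\nu(k+\rho)$, gives $\nu$ and $k$. Each interval then lowers the slope by $1/\Theta$ at $\rho=T_n-k$. The histogram is therefore exactly the rhythm information contained in these distributions.

A broad spectrum requires no variability at all. In the example, $h(q)\to0$ as $q\to\infty$. As $q\to-\infty$, $m_j$ tends to $\log_2\varepsilon$ for $j\le6$ and equals $\log_2A$ for $j\ge7$. Hence

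$$
h(-\infty)-h(\infty)=\frac{4\Lambda}{21},
$$

even for a perfectly periodic heart. Width alone cannot establish nonlinear regulation of the rhythm.

### C. Rate-free features

Choose one reference duration $T_0>0$ for all records to be compared. At each level, keep the largest fraction $\nu T_0$ of the unfloored leaders and discard the rest. Apply (2) to the retained values, and mark the resulting *trimmed* quantities with an asterisk. For $T_0=0.3$ s, this keeps 30% of the leaders at 60 bpm and 75% at 150 bpm. Only the mean rate is needed.

**Theorem 3 (exact rate correction).** *Assume (3) and*

$$
T_0\le\min\{T_{\min},\,2(T_{\min}-b)\}.
$$

*Suppose that at every fitted level the cut $y_j=\sup\{y\ge0:\lambda_j(y)\ge T_0\}$ is positive and at least $\beta_j$. Then, for all real $q$,*

$$
S_j^*(q)=\frac1{T_0}\int_0^{T_0}g_j(v)^q\,dv.\tag{7}
$$

*The whole trimmed spectrum is therefore independent of the mean rate, the variability of the intervals and the background.*

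*Proof.* Write the right side of (4) as $\nu U$, where

$$
U=\frac1N\sum_n\min(T_n,w)-G\le\lambda_j.
$$

We first show that $\min(U,T_0)=\min(\lambda_j,T_0)$. There are three cases.

1. If $w\le T_{\min}$, then $U=\lambda_j$.
2. If $w>T_{\min}$ and $G=0$, then $U\ge T_{\min}\ge T_0$.
3. If $w>T_{\min}$ and $G>0$, then $\rho_j>T_{\min}-b$ and $G\le b-\rho_j<2b-T_{\min}$. Hence $U\ge T_{\min}-G>2(T_{\min}-b)\ge T_0$.

The retained leaders have tail fraction $\min\{1,P_j(y)/(\nu T_0)\}$. For $y\ge y_j$, equality holds in (4), so this fraction is $\min\{1,\lambda_j(y)/T_0\}$. For $y<y_j$, we have $\lambda_j(y)\ge T_0$, so $U\ge T_0$ and $P_j(y)\ge\nu T_0$. Both expressions then equal one.

The retained leaders are thus distributed as $g_j(v)$ with $v$ uniform on $(0,T_0)$. They are at least $y_j>0$, so all moments exist and (7) follows. ∎

When $F_{\rm change}$ is computed from trimmed spectra, it vanishes under a pure change of rhythm. Three further properties follow.

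*Completeness.* If $2b\le T_0$, the trimmed distribution, once floored, is the distribution in Theorem 1 for pacing at the constant period $T_0$. Suppose a function of the floored leader distributions has the same value for all rhythms with $T_{\min}\ge T_0$. Evaluating it at this paced rhythm expresses it through the trimmed distributions. No such rhythm-independent information is lost by trimming.

*Unequal beats.* At levels with $b+\rho_j\le T_{\min}$, each beat may have its own $f_{j,n}$. The neighbourhoods of different cores do not overlap, so the proof applies with $\lambda_j$ replaced by its mean over beats.

*Stability.* Suppose the measured leaders lie between $(1-\delta)\ell_j-\eta_j$ and $(1+\delta)\ell_j+\eta_j$. Additive noise with envelope at most $\eta_j$ satisfies this with $\delta=0$, since a leader is a seminorm of the signal. Let $\chi_j=\delta+\eta_j/y_j<1$. Sorting preserves pointwise bounds, so each retained value changes by a factor between $1-\chi_j$ and $(1-\chi_j)^{-1}$. By (2),

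$$
|\Delta h^*_{\max}|\le\mathcal E,\qquad|\Delta\zeta^*(q)|\le|q|\,\mathcal E,\qquad\mathcal E=\sum_j|c_j|\log_2\frac1{1-\chi_j}.\tag{8}
$$

If two records differ by more than the sum of their bounds, they cannot both satisfy these hypotheses with the same beat.

### D. Classification of recovery

Equation (6) reveals one source of classification error. The change in $h_{\max}$ is proportional to $\Lambda$ times the change in HR, and $\Lambda$ depends on the subject and the sensor. Consider three subjects with

$$
(\Lambda,\mathrm{HRR})=(3,30),\quad(4.5,20),\quad(9,10).
$$

They belong to three different classes, yet $h_{\max}$ changes by the same amount in each during the first minute. Any classifier based on that change fails on at least two of them. The following rule avoids this ambiguity and does not assume (3).

In each channel, fix a level $j$ and let $E=\{e_j>\frac12\sup e_j\}$. Call the channel *clean* if, after a constant time shift, $E$ meets every core $t_n+[0,b]$, $0\le n\le N$, and lies in their union. The beats may otherwise differ arbitrarily.

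Let $V(r)$ be the length of the $r/2$-neighbourhood of $E$, without clipping at the ends of the record. This is the time for which a leader with window $r$ exceeds half its maximum. Choose $b\le r_1<r_2\le T_{\min}-b$ and $r_3\ge T_{\max}+b$, and set

$$
\widehat{\mathrm{HR}}=\frac{60}{V(r_3)-r_3}\left[\frac{V(r_2)-V(r_1)}{r_2-r_1}-1\right].\tag{9}
$$

Take the median over channels, and classify the difference between the first and the one-minute records.

**Theorem 4 (classification guarantee).** *If more than half of the channels are clean, the median of (9) differs from HR by at most $\mathrm{HR}\cdot b/(\Theta-b)$, whatever the other channels contain.*

*In particular, let both records satisfy this condition, with $b=0.15$ s, $\Theta\ge28$ s and all intervals between $1/3$ and $1.85$ s. With $(r_1,r_2,r_3)=(0.15,0.18,2)$ s, the HRR error is below 2 bpm. Every subject more than 2 bpm from both class boundaries is classified correctly.*

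*Proof.* In a clean channel, gaps of $E$ within a core are at most $b\le r_1$. Gaps between cores are at least $T_{\min}-b\ge r_2$ and at most $T_{\max}+b\le r_3$.

Thus $V$ has slope $N+1$ on $[r_1,r_2]$, and the bracket in (9) equals $N$. Also $V(r_3)-r_3$ is the span of $E$, which lies in $[\Theta-b,\Theta+b]$. This proves the bound for a clean channel. A median lies in any interval that contains more than half of the values.

For the stated numbers, each rate error is at most $180\times0.15/27.85<0.97$ bpm. The error of their difference is below 2 bpm. ∎

If HRR is instead a smoothed combination $\sum_i\alpha_i\mathrm{HR}_i$ over several such records, the margin becomes $0.97\sum_i|\alpha_i|$ bpm.

Noise gives an explicit failure probability. Suppose the noise-free envelope has maximum $A_+$, reaches at least $A_-$ in each core, and stays at or below $B$ outside the cores. Assume

$$
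\Delta=\tfrac13\min\{2A_--A_+,\;A_+-2B\}>0.
$$

If all noise coefficients have modulus at most $\eta<\Delta$, the threshold lies between $(A_+-\eta)/2$ and $(A_++\eta)/2$. It is then below $A_--\eta$ and above $B+\eta$, so the channel is clean.

Let the sampled envelope use $M$ coefficients, each with centred Gaussian noise of standard deviation at most $\sigma$. For any correlations between them, the union bound gives a failure probability of at most

$$
p=M e^{-\Delta^2/2\sigma^2}.
$$

Outside the margin, the misclassification probability is at most $2p$ with one channel. With three such channels and independent noise, it is at most $6p^2$. For five levels of a 30-s record at 500 Hz and $\Delta=6\sigma$, we have $M=75\,000$ and $2p<0.003$.

## IV. Discussion

Maluckov *et al.* [2] gave empirical evidence that multifractal features track recovery. The results here identify an exact mechanism and separate timing from beat form. Equation (9) recovers the class with a guarantee for each subject, without training or feature selection. Equation (7) gives features for the complementary question of whether the beat itself has recovered.

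The classifier is, in substance, a beat count obtained from covering lengths. Its success shows that the leaders contain the HRR label. It also shows that predicting this label cannot demonstrate information beyond heart rate. Such a demonstration needs an independent endpoint and features such as those of Theorem 3.

The results have the following limits.

- No macro-F1 has been measured on the data of [2]. The improvement is a guarantee under stated hypotheses, and we have not checked how often those recordings meet them.
- The model is intended for signals with a sharp dominant deflection, such as ECG, SCG and PCG. It should not be assumed for PPG, whose pulse fills the cycle, or during strong motion.
- Theorems 1–3 concern shift-invariant leaders, whereas [2] used decimated ones. The Appendix gives an exact but less explicit law for that case.
- Trimming removes the direct effect of beat spacing. A change in beat shape caused physiologically by a higher rate remains visible.
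- Theorem 2 does not determine the changes in width and asymmetry reported in [2].

## V. Conclusion

For a repeating beat on a bounded background, the floored leader spectrum is an explicit function of the beat profile and the interval histogram. Keeping the largest fraction $\nu T_0$ of the leaders removes the rhythm exactly. Three covering lengths recover the HRR class outside a 2 bpm margin whenever most channels are clean. The next steps are to test the predicted reversal of the spectral shift and to evaluate the trimmed features on recorded data.

## Appendix: Decimated Leaders, Noise and Overlapping Beats

Let $x(t)=\xi(t)+\sum_ns_n(t-t_n)$, with a fixed, periodically extended rhythm. The random waveforms $s_n$ form a stationary sequence and are supported in $[0,b]$. They may overlap. The noise $\xi$ is stationary and independent of them.

Let $L_j(t)$ be the decimated leader on the dyadic grid anchored at $t$. Averaging over $t$ averages the usual estimator over grid shifts. For a compactly supported wavelet, including the bior1.5 wavelet of [2], $L_j(t)$ depends only on a window of some length $R_j$. Set $Y(t)=\log_2L_j(t)$ or $L_j(t)^q$, and assume that the expectations below are bounded.

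**Proposition.** *Let $Y_0$ be the expectation for noise alone. There are functions $\kappa_m$, independent of the rhythm, such that*

$$
\mathbb E\langle Y\rangle=Y_0+\nu\kappa_0+\nu\sum_{m\ge1}\frac1N\sum_{n=0}^{N-1}\kappa_m(T_{n+1},\dots,T_{n+m}).\tag{A1}
$$

*Each $\kappa_m$ vanishes when its arguments sum to more than $b+R_j$.*

*Proof.* We use the inclusion–exclusion device of cluster expansions. Let $H_{i,l}(t)$ be $\mathbb EY(t)-Y_0$ when only beats $i,\dots,l$ are present, with $H_{i,l}=0$ for $l<i$. For $i\le l$, put

$$
J_{i,l}=H_{i,l}-H_{i+1,l}-H_{i,l-1}+H_{i+1,l-1}.
$$

This vanishes unless both beat $i$ and beat $l$ meet the window, which requires $t_l-t_i\le b+R_j$. Summing first over $i$ and then over $l$ telescopes to $\mathbb EY(t)-Y_0$.

By stationarity, $\int_{\mathbb R}J_{n,n+m}(t)\,dt$ depends only on the $m$ intervening intervals. Call it $\kappa_m$. Averaging over one period gives (A1). ∎

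If $b+R_j<T_{\min}$, the expected moments and the expected mean log-leader are exactly affine in heart rate. If $b+R_j<2T_{\min}$, they depend on the rhythm only through its histogram.

For centred Gaussian noise, the mean log-leader has $\kappa_0\ge0$. This follows from Anderson's inequality [16]: translating a centred Gaussian vector cannot increase its probability of lying in a symmetric convex set. The event $L_j(t)\le y$ is such a set in the space of wavelet coefficients.
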